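\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=5ex,topsep=0.5ex,itemsep=0.5ex}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\albar}{\overline{\alpha}}
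\newcommand{\pibar}{\overline{\pi}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\counit}{\varrho}
\newcommand{\bone}{\beta_1^{(2)}}
\newcommand{\bzero}{\beta_0^{(2)}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\onb}{onb}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf Intermediate subfactors and the first $L^2$-Betti number \vspace{0.5ex}\\ of rigid $C^*$-tensor categories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove that the first $L^2$-Betti number of an irreducible finite index subfactor is at most a universal constant times the length of any maximal chain of intermediate subfactors. A large first $L^2$-Betti number therefore forces intermediate subfactors to exist. It also follows that this number grows at most logarithmically in the Jones index, which is the optimal rate. As an application, we bound the first $L^2$-Betti number of a rigid $C^*$-tensor category, or of a discrete quantum group, by the logarithms of the dimensions of its irreducible generators.
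\end{abstract}

\section{Introduction}

The standard invariant of a finite index subfactor behaves in many ways like a finitely generated group, and so does a finitely generated rigid $C^*$-tensor category. Popa, Shlyakhtenko and Vaes \cite{PSV} attached $L^2$-Betti numbers to both. Kyed, Raum, Vaes and Valvekens \cite{KRVV} showed that for the representation category of a compact quantum group of Kac type, these are the $L^2$-Betti numbers of the discrete dual.

Much of what is known about these invariants consists of computations and vanishing theorems. They vanish for infinite amenable categories and for the infinite depth Temperley-Lieb-Jones categories \cite{PSV}, and in the presence of an infinite amenable almost normal subcategory \cite{Val}. Nonzero values come from groups and from free products. The basic quantum example, computed in \cite{PSV}, is given by the Fuss-Catalan subfactors of \cite{BJ}, which are built around an intermediate subfactor. It is natural to ask how large $\bone$ can be, and what a large value says about the subfactor.

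A group with $n$ generators has $\bone \leq n-1$. The counterpart for an infinite category $\cC$ with a finite generating set $\cG \subset \Irr(\cC)$ was found in \cite[Proposition 7.5]{KRVV}:
\begin{equation}\label{eq.old}
\bone(\cC) \leq -1 + \sum_{\al \in \cG} \; \sum_{i \in \Irr(\cC)} \mult(i,\albar\al) \, \tau(q_i) \; .
\end{equation}
Here the $q_i$ are spectral projections in the tube algebra, with $\tau(q_i) \leq d(i)$. So a generator $\al$ contributes at most $d(\al)^2$, the index of the associated subfactor. The estimate is exact for the free category on one generator. In general the numbers $\tau(q_i)$ are hard to control, see \cite[Remark 8.4]{KRVV} and Remark \ref{rem.old} below.

The main result of this article is that only intermediate subfactors can make $\bone$ large. Let $N \subset M$ be an irreducible subfactor of finite index, and let $N = P_0 \subsetneq P_1 \subsetneq \cdots \subsetneq P_\ell = M$ be any chain of subfactors that cannot be refined. We prove in Theorem \ref{thm.main} that
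\begin{equation}\label{eq.main}
\bone(N \subset M) \; \leq \; 578 \, \ell \; \leq \; 578 \, \log_2 [M:N] \; .
\end{equation}
In particular, all subfactors without intermediate subfactors obey one bound, whatever their index. Both the linear dependence on $\ell$ and the logarithmic dependence on the index are optimal, see Remark \ref{rem.optimal}. For tensor categories, the contribution $d(\al)^2$ of a generator is replaced by $1 + 1156 \log_2 d(\al)$, see Corollary \ref{cor.categories}. For a transitive quantum permutation group on $n$ points, we get $\bone \leq 578 \log_2 n$, and a bound independent of $n$ when the action is primitive, see Corollary \ref{cor.quantum}. The constant is far from optimal, and we do not decide whether $\bone$ actually vanishes when there is no intermediate subfactor.

The proof has three parts. In Section \ref{sec.resistance}, we bound $\bone$ by an effective resistance. For groups, the link between $\bone$, functions of finite energy and electrical networks is classical, see \cite{BV,LPV}. In our setting, functions are replaced by natural transformations, the same objects from which the Poisson boundary of a tensor category is built in \cite{NY}.

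Section \ref{sec.energy} contains the key estimate, which has no counterpart for groups. A natural transformation $v \to v \ot \si$, with $\si$ irreducible and nontrivial, that has norm one at the generator must have energy at least $2^{-8} d(\si)$. We show that a smaller energy would create a conserved flux. This flux has to move towards objects of ever larger dimension, so that the energy would in fact be infinite. The closest earlier argument is Vergnioux's proof that $\bone$ vanishes for the free orthogonal quantum groups \cite{Ver}, which exploits the failure of edge reversal to be an involution on the quantum Cayley tree. We have no tree at our disposal. We use instead the symmetries of Ocneanu's connection \cite{Ocn}, the integrality of the index of a pair of projections (cf.\ \cite{ASS}), and a planar form of the monogamy of entanglement (cf.\ \cite{CKW}).

In Section \ref{sec.maximal}, we apply this estimate to a truncated potential and settle the case $\ell = 1$. The general case and the applications follow in Section \ref{sec.bounds}.

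\section{Preliminaries}

\subsection{\boldmath Rigid $C^*$-tensor categories}

We use the notation of \cite{KRVV} and refer to \cite[Chapter 2]{NT} for background. Let $\cC$ be a rigid $C^*$-tensor category with irreducible unit $\eps$. Tensor products are written by juxtaposition, $(\beta,\al)$ is the space of morphisms $\al \to \beta$, and $\beta \prec \al$ means that $\beta$ is a subobject of $\al$. We fix standard solutions $s_\al \in (\al\albar,\eps)$ and $t_\al \in (\albar\al,\eps)$ of the conjugate equations, with $s_{\albar} = t_\al$. They define the dimension $d(\al)$, the trace $\Tr$ on $(\al,\al)$ and the partial traces. We write $\tr = d(\al)^{-1} \Tr$ for the normalized trace.

The space $(\beta,\al)$ is a Hilbert space for $\|T\|_2^2 = \Tr(T^*T)$, and $\onb(\beta,\al)$ denotes an orthonormal basis. The Frobenius reciprocity maps are unitary, and
\begin{equation}\label{eq.onb}
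\sum_{v \in \Irr(\cC)} \; \sum_{S \in \onb(\al,v)} d(v) \, S S^* = 1_\al \; .
\end{equation}
Endomorphisms of irreducible objects are identified with scalars. A set $\cG$ of objects \emph{generates} $\cC$ if every irreducible object is contained in a tensor product of objects in $\cG \cup \overline{\cG}$. We write $\langle \al \rangle$ for the full subcategory generated by $\al$.

\subsection{\boldmath The tube algebra and its $1$-cocycles}

The tube algebra is $\cA = \bigoplus_{i,j,v \in \Irr(\cC)} (iv,vj)$. For arbitrary $\al \in \cC$, we view $V \in (i\al,\al j)$ as the element $\sum_{v} \sum_{S \in \onb(\al,v)} d(v) (1 \ot S^*) V (S \ot 1)$ of $\cA$. The product of $V \in (i\al,\al j)$ and $W \in (j\beta,\beta k)$ is $V \cdot W = (V \ot 1)(1 \ot W)$. The involution is denoted by $\#$, and $p_i \in \cA$ is the projection given by $1_i$. The counit $\counit$ equals $\Tr$ on each $(v,v) \subset p_\eps \cdot \cA \cdot p_\eps$ and vanishes on the other summands. The canonical trace $\tau$ satisfies $\tau(p_i) = d(i)$. The summands of $\cA$ are orthogonal in $L^2(\cA)$, and
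\begin{equation}\label{eq.tube-norm}
\|W\|_\tau^2 := \tau(W^\# \cdot W) = d(v)^{-1} \|W\|_2^2 \quad\text{for}\;\; W \in (iv,vj) \; .
\end{equation}
We denote by $\cA''$ the von Neumann algebra generated by $\cA$ on $L^2(\cA)$. All this can be found in \cite[Section 2]{KRVV}.

A \emph{$1$-cocycle} is a linear map $D : p_\eps \cdot \cA \to L^2(\cA)$ that sends $p_\eps \cdot \cA \cdot p_i$ into $L^2(\cA) \cdot p_i$ and satisfies
\begin{equation}\label{eq.cocycle}
D(V \cdot W) = D(V) \cdot W + \counit(V) D(W) \quad\text{for}\;\; V \in p_\eps \cdot \cA \cdot p_i \; , \; W \in p_i \cdot \cA \; .
\end{equation}
In particular, $D(p_\eps) = 0$. The $1$-cocycles form a left $\cA''$-module $Z^1(\cC)$. By \cite[Proposition 7.5]{KRVV}, if $\cG \subset \Irr(\cC)$ generates $\cC$, a $1$-cocycle is determined by its restriction to the spaces $(\al,\al i)$ with $\al \in \cG$.

By \cite[Section 7.2]{KRVV}, there is an exact sequence $0 \to H^0 \to L^2(\cA) \cdot p_\eps \to Z^1(\cC) \to H^1 \to 0$, where $\dim_{\cA''} H^n = \beta_n^{(2)}(\cC)$. Therefore,
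$$r(\cC) := \dim_{\cA''} Z^1(\cC) = \bone(\cC) - \bzero(\cC) + 1 \; .$$
If $\Irr(\cC)$ is infinite, then $\bzero(\cC) = 0$ by \cite[Corollary 9.2]{PSV}, so that $\bone(\cC) = r(\cC) - 1$. If $\Irr(\cC)$ is finite, then $\cA$ is semisimple and $\bone(\cC) = 0$. It thus suffices to bound $r(\cC)$.

\begin{lemma}\label{lem.subadditive}
\begin{enumerate}
\item If $\cC$ is generated by finitely generated full subcategories $\cC_1,\ldots,\cC_k$, then $r(\cC) \leq r(\cC_1) + \cdots + r(\cC_k)$.
\item If $\cC$ is generated by $\al \in \Irr(\cC)$, then $r(\cC) \leq 1 + r(\langle \al\albar \rangle)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cC_0 \subset \cC$ be a finitely generated full subcategory with tube algebra $\cA_0 \subset \cA$. Let $Z_0$ be the $\cA''$-module of $1$-cocycles $p_\eps \cdot \cA_0 \to L^2(\cA)$. We claim that $\dim_{\cA''} Z_0 = r(\cC_0)$.

Restriction identifies $Z_0$ with the $\cA_0$-linear maps $J \to L^2(\cA)$, where $J = p_\eps \cdot \cA_0 \cap \ker \counit$. Choose bases of the spaces $(\al,\al i)$, with $\al$ running through a finite symmetric generating set of $\cC_0$, and list their elements as $V_1,\ldots,V_n$, with $V_l = V_l \cdot p_{i_l}$. The space $(\al\beta,\al\beta j)$ is spanned by the products $V \cdot W$ with $V \in (\al,\al i)$ and $W \in (i\beta,\beta j)$. By induction on word length, the elements $x_l = V_l - \counit(V_l) p_\eps$ generate the right $\cA_0$-module $J$.

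So $Z_0$ consists of the rows $(\xi_l) \in \bigoplus_l L^2(\cA) \cdot p_{i_l}$ that annihilate all columns $(a_l)$ over $\cA_0$ with $\sum_l x_l \cdot a_l = 0$. This means that $Z_0 = L^2(\cA)^n \cdot \Pi$, for a projection $\Pi \in M_n(\cA_0'')$ that only depends on $\cA_0$. In the same way, $Z^1(\cC_0) = L^2(\cA_0)^n \cdot \Pi$. The inclusion $\cA_0 \subset \cA$ is trace-preserving, so both dimensions equal the trace of $\Pi$. This proves the claim.

A $1$-cocycle is determined by its restrictions to $\cC_1,\ldots,\cC_k$, so (i) follows. To prove (ii), view $1_\al$ as an element of $p_\eps \cdot \cA \cdot p_\eps$. Suppose that $D$ vanishes on $\langle \al\albar \rangle$ and that $D(1_\al) = 0$. For $V \in (\albar,\albar i)$, we get $0 = D(1_\al \cdot V) = d(\al) D(V)$, and so $D = 0$. Hence $Z^1(\cC)$ embeds into $Z_0 \oplus L^2(\cA) \cdot p_\eps$, where $\cC_0 = \langle \al\albar \rangle$.
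\end{proof}

\subsection{Subfactors}\label{sec.subfactors}

Let $N \subset M$ be an irreducible inclusion of II$_1$ factors with finite index. We denote by $\cC(N \subset M)$ the category of $N$-bimodules generated by $L^2(M)$. Its $L^2$-Betti numbers are the $L^2$-Betti numbers of the subfactor, and we write $r(N \subset M) = r(\cC(N \subset M))$.

By \cite[Proposition 7.4]{PSV}, Morita equivalent categories have the same $L^2$-Betti numbers. We use this in the following form. Let $\cC$ be a full rigid tensor category of finite index $N$-bimodules, and let $N \subset P$ be an irreducible finite index extension with $L^2(P) \in \cC$. Let $\cC^P$ be the category of $P$-subbimodules of $L^2(P) \ot_N \al \ot_N L^2(P)$, $\al \in \cC$. Then $r(\cC^P) = r(\cC)$.

We call $N \subsetneq M$ \emph{maximal} if there is no factor strictly between $N$ and $M$. We denote by $\ell(N \subset M)$ the smallest length $\ell$ of a chain $N = P_0 \subset \cdots \subset P_\ell = M$ in which every step is maximal. Every step has index at least $2$ by \cite{Jon}, so that $\ell(N \subset M) \leq \log_2 [M:N]$.

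\section{\boldmath The first $L^2$-Betti number and effective resistance}\label{sec.resistance}

\subsection{Natural families and their energy}

Let $Y$ and $Z$ be objects of $\cC$. When $\cC$ is a category of $N$-bimodules, we also allow $Y$ and $Z$ to be finite index $N$-$M$-bimodules, and in Lemma \ref{lem.energy}(iv) we then assume that $Z\Zbar \in \cC$. Standard solutions, traces and Frobenius reciprocity are available for such bimodules as well. Put
$$\cN(Z,Y) = \prod_{v \in \Irr(\cC)} (vZ,vY) \quad\text{and}\quad \cN(Z) = \cN(Z,Z) \; .$$
Every $\vp \in \cN(Z,Y)$ extends uniquely to a family $\vp_\beta \in (\beta Z,\beta Y)$, $\beta \in \cC$, that is \emph{natural}: $\vp_\beta (T \ot 1) = (T \ot 1) \vp_\gamma$ for all $T \in (\beta,\gamma)$. The families $(1_v \ot T)_v$ are called \emph{constant}. For $\si \in \Irr(\cC)$, an element of $\cN(\si,\eps)$ is called a \emph{section of type $\si$}. Sections of type $\eps$ are just functions on $\Irr(\cC)$.

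For $\pi \in \Irr(\cC)$, we define the gradient and the energy by
$$(\nabla_\pi \vp)_v = \vp_{\pi v} - 1_\pi \ot \vp_v \quad\text{and}\quad \cE_\pi(\vp) = \frac{1}{d(\pi) d(Y)} \sum_{v \in \Irr(\cC)} d(v) \, \|(\nabla_\pi \vp)_v\|_2^2 \; .$$
The associated inner product $\cE_\pi(\vp,\psi)$ is linear in $\vp$. For irreducible $Z$, we put
$$\cD(Z) = \{ \vp \in \cN(Z) \mid \vp_\eps = 0 \; , \; \cE_\pi(\vp) < \infty \} \; .$$

\begin{lemma}\label{lem.energy}
\begin{enumerate}
\item We have $\cE_\pi = \cE_{\pibar}$.
\item Suppose that $\pi$ generates $\cC$. For every $\beta \in \cC$, there is a constant $C$ such that $\|\vp_\beta - 1 \ot \vp_\eps\|_2^2 \leq C \, \cE_\pi(\vp)$ for all $\vp \in \cN(Z,Y)$. So families of zero energy are constant, and $\cD(Z)$ is a Hilbert space on which all evaluations are continuous.
\item Let $\al \in \cC$, $x \in \cN(Z,Y)$ and $y \in \cN(\al Z,\al Y)$. Then $\sum_v d(v) \|x_{v\al}\|_2^2 = d(\al) \sum_v d(v) \|x_v\|_2^2$. If $x$ and $y$ are both square summable for the weights $d(v)$, or both positive, then
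\begin{equation}\label{eq.transport}
\sum_v d(v) \Tr(x_{v\al}^* \, y_v) = \sum_v d(v) \Tr\bigl(x_v^* \, (1 \ot t_\al^* \ot 1) \, y_{v\albar} \, (1 \ot t_\al \ot 1)\bigr) \; .
\end{equation}
The same holds for families with an extra tensor factor $\pi$ on the left, such as gradients.
\item Let $Z$ be irreducible. Every $\vp \in \cN(Z)$ can be uniquely written as
$$\vp_v = \sum_{\si \prec Z\Zbar} \; \sum_{U \in \onb(Z,\si Z)} (1_v \ot U)(g^U_v \ot 1_Z) \; ,$$
where $\si$ is irreducible and $g^U$ is a section of type $\si$. The term $\si = \eps$ equals $\tr(\vp_v) 1$. For $v \in \Irr(\cC)$,
\begin{equation}\label{eq.decomposition}
\tr(\vp_v^* \vp_v) = \sum_{\si,U} \frac{\|g^U_v\|^2}{d(\si) d(Z)} \quad\text{and}\quad \cE_\pi(\vp) = \sum_{\si,U} \frac{\cE_\pi(g^U)}{d(\si) d(Z)} \; .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq.onb} and naturality,
$$d(\pi) d(Y) \, \cE_\pi(\vp) = \sum_{u,v} d(u) d(v) \sum_{S \in \onb(\pi v,u)} \|(S \ot 1) \vp_u - (1 \ot \vp_v)(S \ot 1)\|_2^2 \; .$$
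Put $\widetilde{S} = (t_\pi^* \ot 1)(1 \ot S)$. These form an orthonormal basis of $(v,\pibar u)$. Frobenius reciprocity sends the morphism inside the norm to $-(\widetilde{S} \ot 1)(\nabla_{\pibar} \vp)_u$. Summing over $v$ and $S$ gives (i).

(ii) By (i), for every object $\gamma$ and $\al \in \{\pi,\pibar\}$, the number $\|\vp_{\al\gamma} - 1 \ot \vp_\gamma\|_2^2$ is bounded by a multiple of $\cE_\pi(\vp)$. The inequality follows by induction for words in $\pi$ and $\pibar$, and by naturality for all $\beta$. Completeness follows from Fatou's lemma.

(iii) The first formula holds because $\sum_v d(v) \mult(u,v\al) = d(u) d(\al)$. By \eqref{eq.onb}, the left-hand side of \eqref{eq.transport} equals
$$\sum_{u,v} d(u) d(v) \sum_{T \in \onb(v\al,u)} \Tr\bigl(x_u^* (T^* \ot 1) y_v (T \ot 1)\bigr) \; ,$$
a series that is absolutely convergent or has positive terms. Expanding the right-hand side gives the same series, because $T = (S^* \ot 1)(1 \ot t_\al)$ runs through an orthonormal basis when $S$ runs through $\onb(u\albar,v)$.

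(iv) By Frobenius reciprocity, $(vZ,vZ) \cong \bigoplus_\si (v\si,v) \ot (Z,\si Z)$. The formulas \eqref{eq.decomposition} follow from $(\id \ot \Tr_Z)(U_1^* U_2) = \delta_{U_1,U_2} \, d(\si)^{-1} 1_\si$.
\end{proof}

\subsection{The resistance of a generator}

Assume that $\pi \in \Irr(\cC)$ generates $\cC$. Define the bounded functional $L$ on $\cD(\pibar)$, and the \emph{resistance} of $\pi$, by
$$L(\vp) = d(\pi)^{-1} \, s_\pi^* \, \vp_\pi \, s_\pi \quad\text{and}\quad R(\pi) = \|L\|^2 \; .$$

\begin{proposition}\label{prop.resistance}
We have $r(\cC) \leq R(\pi)$.
\end{proposition}

\begin{proof}
Let $D \in Z^1(\cC)$. For $\xi \in L^2(\cA) \cdot p_i$, write $\tau(\xi) = \langle \xi,p_i \rangle$. For every $i \in \Irr(\cC)$, define a section $g^i$ of type $i$ by
\begin{equation}\label{eq.potential}
\tau(D(V)) = \Tr(V g^i_v) \quad\text{for}\;\; V \in (v,vi) \; .
\end{equation}
By naturality, \eqref{eq.potential} holds for all objects $v$. Since $D(p_\eps) = 0$, we have $g^i_\eps = 0$ for all $i$.

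Let $V \in (\pi,\pi j)$ and $W \in (jv,vi)$, with $i,j,v$ irreducible. The partial trace $(\Tr_\pi \ot \id)(V)$ equals $\counit(V)$ if $j = \eps$ and is zero otherwise. So \eqref{eq.cocycle} and \eqref{eq.potential} give
$$\langle D(V), W^\# \rangle = \tau(D(V) \cdot W) = \Tr\bigl((V \ot 1)(1 \ot W) \, (\nabla_\pi g^i)_v\bigr) \; .$$
Let $V$ and $W$ run through orthonormal bases. By \eqref{eq.tube-norm}, for fixed $j$, the vectors $d(v)^{1/2} W^\#$ form an orthonormal basis of $L^2(\cA) \cdot p_j$. For fixed $v$ and $i$, the morphisms $d(j)^{1/2} (V \ot 1)(1 \ot W)$ form an orthonormal basis of $(\pi v,\pi v i)$. Hence,
\begin{equation}\label{eq.norm}
\sum_j \sum_{V \in \onb(\pi,\pi j)} d(j) \, \|D(V)\|_\tau^2 = d(\pi) \sum_i \cE_\pi(g^i) \; .
\end{equation}

The map $D \mapsto (d(j)^{1/2} D(V))_{j,V}$ embeds $Z^1(\cC)$ into the finite direct sum $\bigoplus_{j,V} L^2(\cA) \cdot p_j$. Let $P$ be the projection onto the closure of the image. The dimension of this closure is $\sum_{j,V} \|P \xi_V\|^2$, where $\xi_V$ is the vector $p_j$ placed in position $V$. Using \eqref{eq.potential} and \eqref{eq.norm}, we find that
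\begin{equation}\label{eq.sum-of-sups}
r(\cC) \leq \sum_j \sum_{V \in \onb(\pi,\pi j)} \; \sup_g \; \frac{d(j) \, |\Tr(V g_\pi)|^2}{d(\pi) \, \cE_\pi(g)} \; ,
\end{equation}
where $g$ runs through the nonzero sections of type $j$ with finite energy and $g_\eps = 0$.

Now decompose $\cD(\pibar)$ orthogonally as in Lemma \ref{lem.energy}(iv). The relation $s_\pi^*(1 \ot U) = s_\pi^*(V \ot 1)$ matches $U \in \onb(\pibar,j\pibar)$ with an orthonormal basis of $(\pi,\pi j)$. For $\vp_v = (1 \ot U)(g_v \ot 1)$, we have $L(\vp) = \Tr(V g_\pi)/d(\pi)$ and $\cE_\pi(\vp) = \cE_\pi(g)/(d(j) d(\pi))$. So the right-hand side of \eqref{eq.sum-of-sups} equals $\|L\|^2$.
\end{proof}

\section{A lower bound for the energy of a section}\label{sec.energy}

This section is devoted to the following inequality, in which $\pi$ need not generate $\cC$.

\begin{theorem}\label{thm.energy}
Let $\pi,\si \in \Irr(\cC)$ with $\si \neq \eps$. Every section $g$ of type $\si$ satisfies
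$$\cE_\pi(g) \geq 2^{-8} \, d(\si) \, \|g_\pi\|^2 \; .$$
\end{theorem}

Throughout the section, we write $d = d(\pi)$, $s = s_\pi$, $t = t_\pi$ and $\cE = \cE_\pi = \cE_{\pibar}$. We first study an arbitrary self-adjoint $\vp \in \cN(\pibar)$ of finite energy.

\subsection{Edges, blocks and squares}

Diagonalize each $\vp_v$. This gives a set of \emph{edges} $e : v \to w$ between irreducible objects, with isometries $T_e \in (v\pibar,w)$ and real numbers $\vp(e)$, such that the projections $P_e = T_e T_e^*$ satisfy
$$\sum_{e \text{ from } v} P_e = 1 \quad\text{and}\quad \sum_{e \text{ from } v} \vp(e) P_e = \vp_v \; .$$
The morphisms $T'_e = (d(v)/d(w))^{1/2} (T_e^* \ot 1)(1 \ot t) \in (w\pi,v)$ are isometries, and they decompose $w\pi$ when $e$ runs through the edges into $w$. We define a linear map $x \mapsto x'$ from $\cN(\pibar)$ to $\cN(\pi)$ by sending $T_e T_f^*$ to $T'_f (T'_e)^*$, for edges $e,f$ with the same endpoints. It commutes with adjoints. Since $(1 \ot s^*)(T'_e \ot 1) = (d(v)/d(w))^{1/2} T_e^*$, we have
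\begin{equation}\label{eq.prime}
(1_w \ot s^*) \, x_{w\pi} = (1_w \ot s^*)(x'_w \ot 1) \quad\text{for all}\;\; w \in \cC \; .
\end{equation}
The same relation holds between $\nabla_\pi \vp$ and $\nabla_\pi \vp'$. Applying \eqref{eq.transport} with $\al = \pibar$, $x = 1$ and $y = (\nabla_\pi \vp)^2$, we get $\cE(\vp') = \cE(\vp)$.

Define the functions $a,b \geq 0$ on $\Irr(\cC)$ by
\begin{equation}\label{eq.ab}
\begin{split}
a(v)^2 &= \tr(\vp_v^2) = \sum_{e : v \to w} \vp(e)^2 \, \frac{d(w)}{d \, d(v)} \; , \\
b(w)^2 &= \tr\bigl((1-\vp'_w)^2\bigr) = \sum_{e : v \to w} (1-\vp(e))^2 \, \frac{d(v)}{d \, d(w)} \; ,
\end{split}
\end{equation}
where the first sum is over the edges from $v$ and the second over the edges into $w$.

A \emph{block} is a triple $B = (\al,v,w')$ with $\al \in \{\pi,\pibar\}$ and $v,w' \in \Irr(\cC)$. We attach to it the Hilbert space $H_B = (\al v \pibar,w')$ and the numbers
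$$m(B) = d(v) d(w')/d^2 \quad\text{and}\quad \theta(B) = d \, a(v) \, b(w') \; .$$
Let $A$ and $A'$ be the self-adjoint operators on $H_B$ given by composition with $1_\al \ot \vp_v$ and with $\vp_{\al v}$. Then
$$A = \sum_{e \text{ from } v} \vp(e) Q_e \quad\text{and}\quad A' = \sum_{e' \text{ into } w'} \vp(e') Q'_{e'} \; .$$
Here $Q_e$ is composition with $1 \ot P_e$, and $Q'_{e'}$ is composition with $(P_{e'})_{\al v}$, where $P_{e'}$ is viewed as an element of $\cN(\pibar)$ with one nonzero component.

For edges $e : v \to w$ and $e' : v' \to w'$, we put
$$\mu_\al(e,e') = m(B) \operatorname{trace}_{H_B}(Q_e Q'_{e'}) \geq 0 \; , \quad\text{where}\;\; B = (\al,v,w') \; .$$
When this number is nonzero, we call $(\al,e,e')$ a \emph{square} in the block $B$, with \emph{mass} $\mu_\al(e,e')$. In that case, $v' \prec \al v$ and $w' \prec \al w$. For each of the two values of $\al$,
\begin{equation}\label{eq.blocks}
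\cE(\vp) = \sum_{B = (\al,v,w')} m(B) \, \|A-A'\|_{\mathrm{HS}}^2 = \sum_{e,e'} \mu_\al(e,e') \, (\vp(e)-\vp(e'))^2 \; .
\end{equation}

\begin{lemma}\label{lem.blocks}
Let $\al \in \{\pi,\pibar\}$.
\begin{enumerate}
\item We have $\mu_\al(e,e') = \mu_{\albar}(e',e)$.
\item If $v$ and $v' \prec \al v$ are irreducible, then $|a(v')-a(v)|^2$ and $|b(v')-b(v)|^2$ are both at most $d \, \cE(\vp)/(d(v) d(v'))$.
\item On every block $B$, we have $\|A(1-A')\| \leq \theta(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expanding $(P_{e'})_{\al v}$ by \eqref{eq.onb}, we get
$$\mu_\al(e,e') = \frac{d(v) d(v')}{d^2} \sum_{S \in \onb(\al v,v')} \|(1 \ot P_e)(S \ot 1) P_{e'}\|_2^2 \; .$$
Frobenius reciprocity, followed by taking adjoints, turns this into the same expression for $\mu_{\albar}(e',e)$.

(ii) Choose an isometry $S \in (\al v,v')$. Then $(\nabla_\al \vp)_v (S \ot 1) = (S \ot 1)\vp_{v'} - (1 \ot \vp_v)(S \ot 1)$. Since $(\id \ot \Tr_{\pibar})(\vp_v^2) = d \, a(v)^2$, the two terms on the right have $2$-norms $(d \, d(v'))^{1/2} a(v')$ and $(d \, d(v'))^{1/2} a(v)$. Also, $\|(\nabla_\al \vp)_v\|_2^2 \leq d^2 \cE(\vp)/d(v)$. This proves the estimate for $a$. For $b$, replace $\vp$ by $1-\vp'$, which has the same energy.

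(iii) Write $\xi \in H_B$ as $\xi = (\eta \ot 1)(1 \ot s)$, with $\eta \in (\al v,w'\pi)$ and $\|\eta\|_2 = \|\xi\|_2$. By naturality and the adjoint of \eqref{eq.prime}, we have $A'\xi = (\eta \vp'_{w'} \ot 1)(1 \ot s)$. Therefore,
$$A(1-A')\xi = \bigl[(1 \ot \vp_v)(\eta \ot 1)\bigr] \; \bigl[((1-\vp'_{w'}) \ot 1)(1 \ot s)\bigr] \; .$$
Because $v$ is irreducible, the first bracket has $2$-norm $d^{1/2} a(v) \|\eta\|_2$. Because $w'$ is irreducible, the second bracket has operator norm $d^{1/2} b(w')$.
\end{proof}

\subsection{Conservation of flux}

\begin{lemma}\label{lem.flux}
Assume that $\vp_\eps = 0$, $\vp_\pi s = s$ and $\cE(\vp) \leq 2^{-8}$. Then $d \, a(\pi) \, b(\pibar) > 1/16$.
\end{lemma}

\begin{proof}
Assume the contrary. Call an edge \emph{high} if $\vp(e) > 1/2$ and \emph{low} otherwise. Call a square $(\al,e,e')$ \emph{incoming} if $e$ is high and $e'$ is low, and \emph{outgoing} if $e$ is low and $e'$ is high. By Lemma \ref{lem.blocks}(i), the \emph{reverse} $(\albar,e',e)$ of an outgoing square is an incoming square of the same mass. Call a block \emph{good} if $m(B) \geq 1$ and $\theta(B) \leq 1/12$.

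\medskip\noindent
{\bf Step 1.} {\it In a good block, all eigenvalues of $A$ and $A'$ are within $1/4$ of $0$ or $1$, and the incoming squares have the same total mass as the outgoing squares.}

By \eqref{eq.blocks}, we have $\|A-A'\| \leq 1/16$. Let $\xi$ be a unit vector with $A\xi = x\xi$. By Lemma \ref{lem.blocks}(iii),
$$1/12 \geq \|(1-A')A\xi\| \geq |x| \, (|1-x| - 1/16) \; .$$
If $|x|$ and $|1-x|$ both exceed $1/4$, then, as one of them is at least $1/2$, the right-hand side exceeds $3/32$. This is impossible. The eigenvalues of $A'$ are treated in the same way, with the roles of $x$ and $1-x$ exchanged.

Let $p$ and $p'$ be the spectral projections of $A$ and $A'$ for the interval $(1/2,\infty)$. Both spectra avoid $(1/4,3/4)$ and $\|A-A'\| \leq 1/16$, so $p$ and $p'$ have the same rank by the min-max principle. Thus $p(1-p')$ and $(1-p)p'$ have the same trace. After multiplication by $m(B)$, these traces are the incoming and the outgoing mass.

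\medskip\noindent
{\bf Step 2.} {\it Suppose that a good block $B$ contains an outgoing square, and let $B^*$ be the block containing its reverse. Then}
\begin{equation}\label{eq.step}
\theta(B^*) \leq \Bigl(1 - \frac{1}{12 \, m(B)^{1/2}}\Bigr)^{-2} \theta(B) \quad\text{\it and}\quad \theta(B^*)^2 \, m(B^*) \geq \Bigl(\frac{9}{16}\Bigr)^2 m(B) \; .
\end{equation}

Let $(\al,e,e')$ be the square, with $e : v \to w$ and $e' : v' \to w'$. So $B = (\al,v,w')$ and $B^* = (\albar,v',w)$. By Step 1, $\vp(e) \leq 1/4$ and $\vp(e') \geq 3/4$. Keeping one term in each of the sums \eqref{eq.ab}, we get
\begin{equation}\label{eq.one-term}
a(v')^2 \geq \frac{9}{16} \, \frac{d(w')}{d \, d(v')} \quad\text{and}\quad b(w)^2 \geq \frac{9}{16} \, \frac{d(v)}{d \, d(w)} \; .
\end{equation}
The product of these two inequalities is the second part of \eqref{eq.step}. Combining \eqref{eq.one-term} with Lemma \ref{lem.blocks}(ii), we find that
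$$|a(v')-a(v)|^2 \leq \frac{2^{-8} \, d}{d(v) d(v')} \leq \frac{a(v')^2}{144 \, m(B)} \quad\text{and}\quad |b(w)-b(w')|^2 \leq \frac{2^{-8} \, d}{d(w) d(w')} \leq \frac{b(w)^2}{144 \, m(B)} \; .$$
This gives the first part of \eqref{eq.step}.

\medskip\noindent
{\bf Step 3.} Let $B_0 = (\pibar,\pi,\pibar)$. Then $m(B_0) = 1$ and, by assumption, $\theta(B_0) \leq 1/16$. The unique edge $e : \pi \to \eps$ has $\vp(e) = 1$, and the unique edge $e' : \eps \to \pibar$ has $\vp(e') = 0$. On $H_{B_0}$, the projections $Q_e$ and $Q'_{e'}$ have ranges $\C(1 \ot s)$ and $\C(t \ot 1)$. By the conjugate equations, these lines are not orthogonal. So $B_0$ contains an incoming square.

Put $\cS_0 = \{B_0\}$. Let $\cS_{k+1}$ be the set of blocks that contain the reverse of an outgoing square of a block in $\cS_k$. We claim that all $B \in \cS_k$ satisfy
$$m(B) \geq 16^k \quad\text{and}\quad \theta(B) \leq \frac{1}{16} \prod_{j=0}^{k-1} \Bigl(1-\frac{4^{-j}}{12}\Bigr)^{-2} \; .$$
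Since $\sum_{j \geq 0} 4^{-j}/12 = 1/9$, the bound for $\theta(B)$ is at most $\frac{1}{16} (\frac{9}{8})^2 < \frac{1}{12}$. So the claim for $k$ implies that all blocks in $\cS_k$ are good. The claim for $k+1$ then follows from \eqref{eq.step}, because $12^2 (9/16)^2 > 16$.

Let $I_k$ be the total mass of the incoming squares in the blocks of $\cS_k$. By Step 1, it equals the total mass of their outgoing squares. The reverses of the latter are distinct incoming squares in blocks of $\cS_{k+1}$. Hence $I_{k+1} \geq I_k \geq I_0 > 0$.

On the other hand, an incoming square in a good block has $\vp(e) - \vp(e') \geq 1/2$. Therefore,
$$\frac{1}{4} I_k \leq \sum_{B \, : \, m(B) \geq 16^k} m(B) \, \|A-A'\|_{\mathrm{HS}}^2 \; .$$
By \eqref{eq.blocks}, the right-hand side is the tail of a convergent series, so it tends to $0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.energy}]
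We may assume that $g_\pi$ is an isometry. Suppose that $\cE(g) < 2^{-8} d(\si)$. Define $U \in (\pibar,\si\pibar)$ by
$$(g_\pi \ot 1) s = (1 \ot U^*) s \; .$$
Comparing norms gives $UU^* = 1$. Define $x \in \cN(\pibar)$ by $x_v = (1_v \ot U)(g_v \ot 1)$. Since $\si \neq \eps$, we have $g_\eps = 0$ and thus $x_\eps = 0$. Also $x_\pi s = s$. As $\eps$ has multiplicity one in $\pi\pibar$, this implies $s^* x_\pi = s^*$. Since $\|U\|_2^2 = d$, it follows from \eqref{eq.decomposition} that
$$\tr(x_\pi^* x_\pi) = 1/d(\si) \quad\text{and}\quad \cE(x) = \cE(g)/d(\si) \; .$$
Using \eqref{eq.prime} and $s^*(1 \ot U) = s^*(g_\pi^* \ot 1)$, we compute
\begin{align*}
(1 \ot s^*)\bigl((x'_{\pibar} - 1) \ot 1\bigr) &= (1 \ot s^*)(x_{\pibar\pi} - 1 \ot x_\pi) \\
&= (1 \ot s^*)\bigl((1 \ot g_\pi^*)(\nabla_{\pibar} g)_\pi \ot 1\bigr) \; .
\end{align*}
Hence $\|x'_{\pibar} - 1\|_2^2 \leq \|(\nabla_{\pibar} g)_\pi\|_2^2 \leq \cE(g)$.

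Let $\vp = (x+x^*)/2$. The map $x \mapsto x'$ does not depend on the choice of edges, by \eqref{eq.prime}, and it commutes with adjoints. So $\vp$ satisfies the hypotheses of Lemma \ref{lem.flux}, with $a(\pi)^2 \leq 1/d(\si)$ and $b(\pibar)^2 \leq \cE(g)/d^2$. Then $d^2 a(\pi)^2 b(\pibar)^2 \leq \cE(g)/d(\si) < 2^{-8}$, contradicting that lemma.
\end{proof}

\section{Maximal subfactors}\label{sec.maximal}

We now prove the case $\ell = 1$ of \eqref{eq.main}.

\begin{theorem}\label{thm.maximal}
Every maximal irreducible subfactor $N \subset M$ of finite index satisfies $r(N \subset M) \leq 578$.
\end{theorem}

Fix such a subfactor and put $\cC = \cC(N \subset M)$. Let $Z$ be the irreducible $N$-$M$-bimodule $L^2(M)$. Then $Z\Zbar$ is the $N$-bimodule $L^2(M)$, which contains $\eps$ exactly once. Among its nontrivial irreducible subbimodules, choose one of \emph{smallest dimension} and call it $\pi$. We write $d$, $s$ and $\cE$ as in Section \ref{sec.energy}, and $\nabla = \nabla_\pi$.

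The object $\pi$ generates $\cC$. Indeed, let $K$ be the largest subbimodule of $L^2(M)$ that belongs to $\langle \pi \rangle$. Then $K \cap M$ is dense in $K$ and closed under products and adjoints. So $K = L^2(P)$ for an intermediate subfactor $P \neq N$, and $P = M$ by maximality. This is the only place where maximality is used.

Define a state $\omega$ on $\cN(Z)$ by
$$\omega(\vp) = d(Z)^{-1} \tr\bigl((1_Z \ot t_Z^*) \, \vp_{Z\Zbar} \, (1_Z \ot t_Z)\bigr) \; .$$
By Lemma \ref{lem.energy}(ii), there are $\Gamma \in \cD(Z)$ and $\Phi \in \cD(\pibar)$ that represent $\omega$ and $L$. So for all $\vp \in \cN(Z)$ and $\zeta \in \cN(\pibar)$ of finite energy,
\begin{equation}\label{eq.riesz}
\cE(\vp,\Gamma) = \omega(\vp) - \vp_\eps \quad\text{and}\quad \cE(\zeta,\Phi) = d^{-1} s^* \zeta_\pi s - \zeta_\eps \; .
\end{equation}
Both functionals are hermitian, so $\Gamma$ and $\Phi$ are self-adjoint. Since $L(\Phi) = R(\pi)$, we have $s^* \Phi_\pi = R(\pi) s^*$.

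One may think of $\Gamma$ as the potential of a unit current from $\eps$ to the center of $Z\Zbar$. The next lemma says that this potential is large on the part of $\pi$ or $\pibar$ that stays inside $Z\Zbar$.

\begin{lemma}\label{lem.half}
There exist $\al \in \{\pi,\pibar\}$, an isometry $X \in (\al Z,Z)$ and a number $\lambda \geq R(\pi)/2$ such that $\Gamma_\al X = \lambda X$.
\end{lemma}

\begin{proof}
Since $\pibar \prec Z\Zbar$, we can choose an isometry $S \in (\pibar Z,Z)$. Then $T = (1_\pi \ot S^*)(s \ot 1_Z) \in (\pi Z,Z)$ is an isometry as well. Define $\Xi \in \cN(\pibar Z,Z)$ by
$$\Xi_v = \Gamma_{v\pibar} (1_v \ot S) + (\Phi_v \ot 1_Z)(1_v \ot S) - (1_v \ot S) \Gamma_v \; .$$
It has finite energy by Lemma \ref{lem.energy}(iii). We claim that $\Xi$ is constant.

Let $\Theta \in \cN(\pibar Z,Z)$ have finite energy. Define the finite energy families $\psi,\chi \in \cN(Z)$ and $\zeta \in \cN(\pibar)$ by
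$$\psi_v = (1 \ot S^*)\Theta_v \; , \quad \chi_v = (1_v \ot s^* \ot 1) \, \Theta_{v\pi} \, (1_v \ot T) \; , \quad \zeta_v = (\id \ot \Tr_Z)\bigl(\Theta_v (1 \ot S^*)\bigr) \; .$$
We pair $\Theta$ with the three terms of $\Xi$, using \eqref{eq.riesz}.
\begin{itemize}
\item For the first term, apply \eqref{eq.transport} with $\al = \pibar$, $x = \nabla\Gamma$ and $y = (\nabla\Theta)(1 \ot S^*)$. The result is $\cE(\chi,\Gamma) = \omega(\chi) - \chi_\eps$.
\item The second term gives $\frac{d}{d(Z)} \cE(\zeta,\Phi)$. Since $s^*\zeta_\pi s = d(Z)\chi_\eps$ and $d \, \zeta_\eps = d(Z)\psi_\eps$, this equals $\chi_\eps - \psi_\eps$.
\item The third term gives $-\cE(\psi,\Gamma) = \psi_\eps - \omega(\psi)$.
\end{itemize}
Altogether, $\cE(\Theta,\Xi) = \omega(\chi) - \omega(\psi)$.

Define $T' \in (\Zbar\pi,\Zbar)$ by $(1 \ot T) t_Z = (T' \ot 1) t_Z$. We have
\begin{equation}\label{eq.rotation}
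t_Z^* (1 \ot s^* \ot 1)(T' \ot 1_{\pibar} \ot 1_Z) = t_Z^* (1 \ot S^*) \quad\text{in}\;\; (\eps,\Zbar\pibar Z) \; .
\end{equation}
To check this, compose both sides with $(1 \ot S_1) t_Z$ for an arbitrary $S_1 \in (\pibar Z,Z)$. The left-hand side becomes $\Tr((s^* \ot 1)(1 \ot S_1)T) = \Tr(S_1 S^*)$, and the right-hand side becomes $\Tr(S^* S_1)$. By naturality of $\Theta$ with respect to $1_Z \ot T'$,
$$\chi_{Z\Zbar} (1 \ot t_Z) = (1 \ot s^* \ot 1)(1_Z \ot T' \ot 1 \ot 1) \, \Theta_{Z\Zbar} \, (1 \ot t_Z) \; .$$
Composing with $1 \ot t_Z^*$ and using \eqref{eq.rotation}, we get $\omega(\chi) = \omega(\psi)$. Taking $\Theta = \Xi$ proves the claim.

In particular, $\Xi_\pi = 1_\pi \ot \Xi_\eps = 1_\pi \ot \Gamma_{\pibar} S$. Compose this equality with $s^* \ot 1_Z$ on the left and with $T$ on the right, and take the normalized trace. By naturality, $(s^* \ot 1)\Gamma_{\pi\pibar} = \Gamma_\eps (s^* \ot 1) = 0$. Also $(s^* \ot 1)(1 \ot S) = T^*$. We obtain
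$$R(\pi) - T^* \Gamma_\pi T = S^* \Gamma_{\pibar} S \; .$$
So for $\al = \pi$ or $\al = \pibar$, the self-adjoint operator given by $\Gamma_\al$ on the Hilbert space $(\al Z,Z)$ has an eigenvalue $\lambda \geq R(\pi)/2$. Every eigenvector is a multiple of an isometry, because $Z$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.maximal}]
Take $\al$, $X$ and $\lambda$ as in Lemma \ref{lem.half}. By Proposition \ref{prop.resistance}, it suffices to prove that $\lambda \leq 289$. We may assume that $\lambda \geq 1$.

Put $h(x) = \max\{0,\min\{x,\lambda\}\}$ and $H = h(\Gamma) \in \cN(Z)$. Then $H_\eps = 0$, $0 \leq H \leq \lambda$ and $H_\al X = \lambda X$. For self-adjoint $F = \sum_i x_i P_i$ and $G = \sum_j y_j Q_j$ in a finite-dimensional tracial $C^*$-algebra, all $\Tr(P_i Q_j)$ are nonnegative, so that
\begin{align*}
\Tr\bigl((h(F)-h(G))^2\bigr) &= \sum_{i,j} \Tr(P_i Q_j) \, (h(x_i)-h(y_j))^2 \\
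&\leq \min\bigl\{\Tr((F-G)^2) \, , \, \Tr((h(F)-h(G))(F-G))\bigr\} \; .
\end{align*}
Apply this to $F = \Gamma_{\pi v}$ and $G = 1 \ot \Gamma_v$. It follows that $H$ has finite energy and that
\begin{equation}\label{eq.truncated}
\cE(H) \leq \cE(H,\Gamma) = \omega(H) \leq \lambda \; .
\end{equation}

Decompose $H$ as in Lemma \ref{lem.energy}(iv). The component of type $\eps$ is the function $f(v) = \tr(H_v)$, with $f(\eps) = 0$. Keeping only the term $v = \eps$ in $\cE_\al(f)$, we get $f(\al)^2 \leq \cE(f) \leq \lambda$. All other components have a type $\si \prec Z\Zbar$ with $\si \neq \eps$, so that $d(\si) \geq d$ by the choice of $\pi$. We apply Theorem \ref{thm.energy} to each of them, with $\al$ in the role of $\pi$. By \eqref{eq.decomposition},
$$\cE(H) \geq 2^{-8} \, d \; \tr\bigl((H_\al - f(\al))^2\bigr) \; .$$
The projection $XX^* \in (\al Z,\al Z)$ has normalized trace $1/d$, and $H_\al$ equals $\lambda$ on its range. Together with \eqref{eq.truncated}, this gives
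$$\lambda \geq 2^{-8} \, (\lambda - \lambda^{1/2})^2 \; .$$
So $\lambda^{1/2} \leq 17$.
\end{proof}

\section{\boldmath Upper bounds for the first $L^2$-Betti number}\label{sec.bounds}

\begin{theorem}\label{thm.main}
Let $N \subset M$ be an irreducible inclusion of II$_1$ factors with finite index. Then
$$\bone(N \subset M) \; \leq \; r(N \subset M) \; \leq \; 578 \, \ell(N \subset M) \; \leq \; 578 \, \log_2 [M:N] \; .$$
In particular, if $\bone(N \subset M) > 577$, there is a subfactor strictly between $N$ and $M$.
\end{theorem}

\begin{proof}
We have $r(N \subset N) = 0$. By Theorem \ref{thm.maximal} and induction, it suffices to prove that
$$r(N \subset M) \leq r(N \subset P) + r(P \subset M)$$
for every intermediate subfactor $P$. We use the notation of Section \ref{sec.subfactors}. The category $\cC(N \subset M)^P$ contains $\cC(N \subset P)^P$ and $\cC(P \subset M)$. It is generated by these two subcategories, because
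$$L^2(P) \ot_N L^2(M) \ot_N \cdots \ot_N L^2(M) \ot_N L^2(P)$$
is an alternating tensor product over $P$ of the $P$-bimodules $L^2(P) \ot_N L^2(P)$ and $L^2(M)$. The inequality now follows from Lemma \ref{lem.subadditive}(i) and Morita invariance. For the last statement, note that $\bone = r - 1$ whenever $\bone > 0$.
\end{proof}

Theorem \ref{thm.main} can be read inside an abstract category. Every rigid $C^*$-tensor category with countably many irreducibles is equivalent to a full category of bimodules over a II$_1$ factor $N$, see \cite{Yam,BHP}. A connected Q-system $Q$ in it is then of the form $L^2(M)$ for an irreducible subfactor $N \subset M$ of index $d(Q)$, and its sub-Q-systems correspond to the intermediate subfactors, see \cite{Bis,CHJP}. Denote by $\ell(Q)$ the smallest length of a chain of sub-Q-systems from $\eps$ to $Q$ that cannot be refined. We get
\begin{equation}\label{eq.Qsystem}
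r(\langle Q \rangle) \leq 578 \, \ell(Q) \leq 578 \, \log_2 d(Q) \; .
\end{equation}

\begin{corollary}\label{cor.categories}
Let $\cC$ be a rigid $C^*$-tensor category with infinitely many irreducible objects and with a finite generating set $\cG \subset \Irr(\cC)$. Then
$$\bone(\cC) \; \leq \; |\cG| - 1 + 578 \sum_{\al \in \cG} \ell(\al\albar) \; \leq \; |\cG| - 1 + 1156 \sum_{\al \in \cG} \log_2 d(\al) \; .$$
\end{corollary}

\begin{proof}
By Lemma \ref{lem.subadditive}, we have $r(\cC) \leq \sum_{\al \in \cG} (1 + r(\langle \al\albar \rangle))$. Apply \eqref{eq.Qsystem} to the connected Q-systems $\al\albar$.
\end{proof}

When $\cC$ is a group, all $\ell(\al\albar)$ are zero and we recover the classical bound $|\cG| - 1$.

\begin{corollary}\label{cor.quantum}
Let $\bG$ be a compact quantum group of Kac type.
\begin{enumerate}
\item If $\bG$ has an irreducible fundamental representation of dimension $n$, then $\bone(\widehat{\bG}) \leq 1156 \log_2 n$.
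\item If $\bG \subset S_n^+$ acts ergodically on $\C^n$, then $\bone(\widehat{\bG}) \leq 578 \log_2 n$. If moreover $\C 1$ and $\C^n$ are the only invariant unital $*$-subalgebras, then $\bone(\widehat{\bG}) \leq 577$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem 4.2]{KRVV}, we have $\bone(\widehat{\bG}) = \bone(\Rep(\bG))$. This number is zero if $\Irr(\bG)$ is finite. Otherwise, (i) follows from Corollary \ref{cor.categories}. In case (ii), $\C^n$ is a connected Q-system of dimension $n$ that generates $\Rep(\bG)$, and its sub-Q-systems are the invariant unital $*$-subalgebras. So \eqref{eq.Qsystem} applies.
\end{proof}

\begin{remark}\label{rem.optimal}
These bounds have the right order of growth. Define $\bG_1 = S_4^+$ and $\bG_{k+1} = \bG_k \wr_* S_4^+$, using the free wreath product of \cite{Bic}. Then $\bG_k \subset S^+_{4^k}$ acts ergodically on $4^k$ points. By \cite[Theorem 5.2(iii),(iv)]{KRVV}, we have $\bone(\widehat{\bG}_k) = k-1$. The corresponding irreducible subfactor has index $4^k$, so that $\ell \leq 2k$. It follows that for $\lambda \geq 4$,
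$$\tfrac{1}{2} \log_2 \lambda - 2 \; \leq \; \sup \bigl\{ \bone(N \subset M) \bigm| N' \cap M = \C 1 \; , \; [M:N] \leq \lambda \bigr\} \; \leq \; 578 \log_2 \lambda \; .$$
Irreducibility is essential. The diagonal subfactor given by the identity and $k-1$ free generators of a free group, $k \geq 2$, has index $k^2$ and $\bone = k-2$.
\end{remark}

\begin{remark}\label{rem.old}
Corollary \ref{cor.categories} cannot be obtained by estimating the traces in \eqref{eq.old}. By \cite[Lemma 8.2]{KRVV} and the mean ergodic theorem, $\tau(q_i)$ is the Ces\`{a}ro limit of the higher Frobenius-Schur indicators of $i$. For the defining representation $\al$ of $U(n)$, the sum over $i$ in \eqref{eq.old} is therefore the Ces\`{a}ro limit of $\int_{U(n)} |\Tr(g^k)|^2 \, dg = \min\{k,n\}$. So the right-hand side of \eqref{eq.old} equals $n-1$, while $\ell(\al\albar) = 1$ for all $n \geq 2$.
\end{remark}

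\begin{remark}
We know of no maximal irreducible subfactor with $\bone > 0$. If there is none, the proof of Theorem \ref{thm.main} gives $\bone(N \subset M) \leq \ell(N \subset M) - 1$ for every proper irreducible subfactor of finite index. Our argument does not reach this, because Lemma \ref{lem.flux} needs the energy to be small.
\end{remark}

\begin{thebibliography}{KRVV17}\setlength{\itemsep}{0pt}

\bibitem[ASS94]{ASS} J. Avron, R. Seiler and B. Simon, The index of a pair of projections. {\it J. Funct. Anal.} {\bf 120} (1994), 220--237.

\bibitem[BV97]{BV} M.E.B. Bekka and A. Valette, Group cohomology, harmonic functions and the first $L^2$-Betti number. {\it Potential Anal.} {\bf 6} (1997), 313--326.

\bibitem[Bic04]{Bic} J. Bichon, Free wreath product by the quantum permutation group. {\it Algebr. Represent. Theory} {\bf 7} (2004), 343--362.

\bibitem[Bis94]{Bis} D. Bisch, A note on intermediate subfactors. {\it Pacific J. Math.} {\bf 163} (1994), 201--216.

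\bibitem[BJ97]{BJ} D. Bisch and V.F.R. Jones, Algebras associated to intermediate subfactors. {\it Invent. Math.} {\bf 128} (1997), 89--157.

\bibitem[BHP12]{BHP} A. Brothier, M. Hartglass and D. Penneys, Rigid $C^*$-tensor categories of bimodules over interpolated free group factors. {\it J. Math. Phys.} {\bf 53} (2012), 123525.

\bibitem[CHJP22]{CHJP} Q. Chen, R. Hern\'{a}ndez Palomares, C. Jones and D. Penneys, Q-system completion for $C^*$ 2-categories. {\it J. Funct. Anal.} {\bf 283} (2022), 109524.

\bibitem[CKW00]{CKW} V. Coffman, J. Kundu and W.K. Wootters, Distributed entanglement. {\it Phys. Rev. A} {\bf 61} (2000), 052306.

\bibitem[Jon83]{Jon} V.F.R. Jones, Index for subfactors. {\it Invent. Math.} {\bf 72} (1983), 1--25.

\bibitem[KRVV17]{KRVV} D. Kyed, S. Raum, S. Vaes and M. Valvekens, $L^2$-Betti numbers of rigid $C^*$-tensor categories and discrete quantum groups. {\it Anal. PDE} {\bf 10} (2017), 1757--1791. Numbering as in arXiv:1701.06447.

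\bibitem[LPV08]{LPV} R. Lyons, M. Pichot and S. Vassout, Uniform non-amenability, cost, and the first $\ell^2$-Betti number. {\it Groups Geom. Dyn.} {\bf 2} (2008), 595--617.

\bibitem[NT13]{NT} S. Neshveyev and L. Tuset, {\it Compact quantum groups and their representation categories.} Cours Sp\'{e}cialis\'{e}s {\bf 20}, Soci\'{e}t\'{e} Math\'{e}matique de France, 2013.

\bibitem[NY17]{NY} S. Neshveyev and M. Yamashita, Poisson boundaries of monoidal categories. {\it Ann. Sci. \'{E}c. Norm. Sup\'{e}r.} {\bf 50} (2017), 927--972.

\bibitem[Ocn88]{Ocn} A. Ocneanu, Quantized groups, string algebras and Galois theory for algebras. In {\it Operator algebras and applications, Vol.~2}, London Math. Soc. Lecture Note Ser. {\bf 136}, 1988, pp.~119--172.

\bibitem[PSV18]{PSV} S. Popa, D. Shlyakhtenko and S. Vaes, Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions. {\it Int. Math. Res. Not.} {\bf 2018}, 2241--2331.

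\bibitem[Val20]{Val} M. Valvekens, $L^2$-Betti numbers of $C^*$-tensor categories associated with totally disconnected groups. arXiv:2001.10757.

\bibitem[Ver12]{Ver} R. Vergnioux, Paths in quantum Cayley trees and $L^2$-cohomology. {\it Adv. Math.} {\bf 229} (2012), 2686--2711.

\bibitem[Yam03]{Yam} S. Yamagami, $C^*$-tensor categories and free product bimodules. {\it J. Funct. Anal.} {\bf 197} (2003), 323--346.

\end{thebibliography}

\end{document}
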